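\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The largest flux of long-lived charged particles]
{The largest flux of long-lived charged particles that atmospheric and astrophysical neutrinos can produce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If dark matter interacts super-weakly, its next-to-lightest partner may be charged and long-lived, and pairs of such particles made by neutrinos in Earth could reach a neutrino telescope. Their flux has been computed one model at a time, mostly for spectra that the LHC has since excluded. We derive an upper limit that holds for any theory with heavy mediators, whatever its spectrum, spins and decay chains. A forward dispersion relation ties the limit to the dimension-eight coefficients tested in dilepton production. We show that it cannot be lowered by more than a factor of four, by constructing a neutrino--gluon resonance that approaches it. A 6~TeV resonance decaying to 1.5~TeV charged particles gives 0.11--0.44 pairs km$^{-2}$ yr$^{-1}$, before event selection, for the present best-fit flux of ultra-high-energy neutrinos. For equal incident flux, this exceeds the most favorable benchmark of Ando {\em et al}, which has 100~GeV staus. It is also at least nine times the yield of slepton--squark production for any spectrum with sleptons above 0.5~TeV and squarks above 2~TeV. For such spectra, atmospheric neutrinos give at most about $10^{-3}$ pairs km$^{-2}$ yr$^{-1}$.
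\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Nothing that we know about dark matter requires it to have interactions as strong as the weak force. A gravitino, for example, would escape both direct and indirect searches~\cite{Feng}. The same feeble coupling makes the next-to-lightest new particle long-lived. If that particle is a charged massive particle (CHAMP), it is far easier to see than the dark matter itself.

Albuquerque, Burdman and Chacko proposed to look for CHAMPs at neutrino telescopes~\cite{ABC}. A pair produced by a neutrino can cross thousands of kilometers of rock and arrive as two parallel tracks. Rates, energy losses and backgrounds were studied for supersymmetric staus in Refs.~\cite{ABC2,AKR,RSS}, and IceCube has developed a search for the signature~\cite{ICdouble}.

Ando, Beacom, Profumo and Rainwater~\cite{Ando} reduced the flux, within a factor of two, to a single integral over neutrino energy, and evaluated it for four supersymmetric benchmarks. Their best case gave 2.2 km$^{-2}$ yr$^{-1}$ for an astrophysical flux at the Waxman--Bahcall bound, and up to 0.41 km$^{-2}$ yr$^{-1}$ from prompt atmospheric neutrinos. They concluded that any detected signal would have a large atmospheric part. A later parameter scan found at most about two events per year, again for staus near 100~GeV~\cite{Canadas}.

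Staus this light are now excluded by the Large Hadron Collider (LHC)~\cite{HSCP}. Recent work has concentrated on production by cosmic rays~\cite{MB,BRS}. The latest analysis~\cite{BRS} finds lower rates than Ref.~\cite{MB}, and concludes that colliders are more constraining than even IceCube-Gen2. All of these results concern particular models. They leave open how large the CHAMP flux can be, and whether an observable flux is still possible. We address this in four steps.

\begin{itemize}
\item[(i)] {\em A model-independent limit}: We bound the flux, for every theory with heavy mediators, by one low-energy coefficient for each parton. Neutrino regeneration is included, and no assumption about CHAMP energies or energy losses is needed.

\item[(ii)] {\em Near saturation}: We derive a lower bound on the flux from a neutrino--gluon resonance, without treating Earth as opaque. It shows that the limit is optimal within a factor of four, and that the rates of Ref.~\cite{Ando} can be exceeded with CHAMPs fifteen times heavier.

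\item[(iii)] {\em Supersymmetry without benchmarks}: We bound slepton--squark production in closed form, for all chargino and neutralino masses and mixings.

\item[(iv)] {\em Atmospheric neutrinos}: We show that their contribution is small for the heavy spectra considered here.
\end{itemize}

Several of our tools come from earlier work. Goldberg and Weiler used a dispersion relation to connect ultra-high-energy neutrino cross sections with low-energy elastic scattering~\cite{GW}. The positive sum rule for dimension-eight operators is that of Ref.~\cite{Adams}, and its collider tests are studied in Refs.~\cite{Gu,Li}. We treat regeneration with the usual $Z$-moments~\cite{NP}. Color-octet leptons are an old idea~\cite{Baur}. Bai, Xie and Zhou~\cite{BXZ} identified their resonant production as a good target for neutrino telescopes; they considered final states with muons, and mentioned long-lived particles as a possible extension. To our knowledge, the limit on the event rate, its near saturation by a resonant source of CHAMPs, and the bound in (iii) are new.

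\Sref{sec:flux} fixes the incident fluxes. \Sref{sec:xsec} presents the sum rule and the resonance model. We bound the CHAMP flux from both sides in \Sref{sec:rates}, turn to supersymmetry in \Sref{sec:susy}, and conclude in \Sref{sec:concl}. Every number that we derive follows from the closed expressions given, without simulation.

\section{Incident neutrino fluxes}\label{sec:flux}

We write $\Phi(E)\propto E^{-\gamma}$ for a differential intensity summed over the six species of neutrinos and anti-neutrinos. Our upper limits use $\Phi$ only as an {\em envelope}: above the production threshold, each species must have intensity at most $\Phi/6$ in every direction. Our lower bound takes the intensity to be isotropic and equal to $\Phi/6$.

\subsection{Astrophysical neutrinos}

We set
\begin{equation}
E^2\Phi=10^{-8}\,\phi\ \ {\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}},
\label{eq:astro}
\end{equation}
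and adopt $\phi=1$ as the envelope. Beyond 2~PeV it lies above the IceCube fit, which has $\phi=5.0\,(E/100\,{\rm TeV})^{-0.58}$~\cite{ESTES}. It is also the level of the IceCube limit at $10^9$~GeV~\cite{EHE}. Reference~\cite{Ando} used $\phi=5$.

For predictions we use $\phi=0.17$. This is the joint fit to the KM3NeT event KM3-230213A and the null results of IceCube and Auger~\cite{joint}. The fit covers 72~PeV--2.6~EeV, and we continue the same power law outside that range. It rests on one event, and the data sets are in moderate tension, so we keep the dependence on $\phi$ explicit.

\subsection{Atmospheric neutrinos}

At PeV energies prompt neutrinos are expected to outnumber conventional ones. The IceCube limit on the prompt component~\cite{prompt}, multiplied by $E^3$, is $4\times10^{-4}$ GeV$^2$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at 10~TeV. For an $E^{-2.7}$ spectrum this grows to $2\times10^{-3}$ at 2~PeV, by which energy the cosmic-ray knee has steepened the flux. Allowing this much for each flavor, we adopt the envelope
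\begin{equation}
E^3\Phi=6\times10^{-3}\ \ {\rm GeV^2\,cm^{-2}\,s^{-1}\,sr^{-1}}.
\label{eq:atm}
\end{equation}

\section{Production cross section}\label{sec:xsec}

\subsection{Parton model and moments}

For the Standard Model cross section we use the power law of Ref.~\cite{GQRS},
\begin{equation}
\sigma_{\rm SM}=7.84\ {\rm pb}\times(E/{\rm GeV})^{\delta},\qquad\delta=0.363.
\label{eq:sm}
\end{equation}
Let $\hat\sigma_i(\hat s)$ be the inclusive cross section for CHAMP production on a quark, anti-quark or gluon $i$, averaged over the six neutrino species. It vanishes below a threshold $\hat s=M^2$, which corresponds to the neutrino energy $E_M=M^2/2m_N$. The cross section per nucleon is
\begin{equation}
\sigma(E)=\sum_i\int_0^1\rmd x\,f_i(x)\,\hat\sigma_i(2m_NEx),
\label{eq:parton}
\end{equation}
with the parton distributions $f_i$ taken at a fixed hard scale.

The $f_i$ will enter only through the moments
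\begin{equation}
\av{x^n}_i=\int_0^1\rmd x\,x^nf_i(x),\qquad n=\gamma+\delta-1 .
\end{equation}
Equations (\ref{eq:astro}) and (\ref{eq:atm}) give $n=1.363$ and $2.363$. To evaluate the moments we start from the Les Houches distributions~\cite{LH}, defined at $\mu^2=2$~GeV$^2$ with $\alpha_s=0.35$:
\begin{eqnarray}
xu_v=5.1072\,x^{0.8}(1-x)^3,\qquad xd_v=3.0643\,x^{0.8}(1-x)^4,\nonumber\\
xg=1.7\,x^{-0.1}(1-x)^5,\qquad x\bar d=0.19399\,x^{-0.1}(1-x)^6,
\end{eqnarray}
with $\bar u=(1-x)\bar d$ and $s=\bar s=0.2(\bar u+\bar d)$. Their moments are Beta functions.

Let $q$ denote the sum over quarks and anti-quarks. At leading order with five flavors, evolution multiplies the vector $(\av{x^n}_q,\av{x^n}_g)$ by $\exp(\xi P)$, where $\xi=(6/23)\ln[0.35/\alpha_s(\mu)]$ and
\begin{eqnarray}
\fl P_{qq}=\frac43\left[\frac32+\frac1{N(N+1)}-2H_N\right],\qquad
P_{qg}=\frac{5(N^2+N+2)}{N(N+1)(N+2)},\nonumber\\
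\fl P_{gq}=\frac{4(N^2+N+2)}{3N(N^2-1)},\qquad
P_{gg}=\frac6{N(N-1)}+\frac6{(N+1)(N+2)}-6H_N+\frac{23}6 .
\end{eqnarray}
Here $N=n+1$ and $H_N$ is the harmonic number. \Tref{tab:moments} lists the results for $\xi=0.36$ ($\mu\simeq1$~TeV), used in \Sref{sec:susy}, and for $\xi=0.40$ ($\mu\simeq6$~TeV), used elsewhere.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcc}\hline
 & $n=1.363$ & $n=2.363$\\ \hline
$P_{qq},\ P_{qg}$ & $-2.190,\ 1.434$ & $-3.060,\ 1.059$\\
$P_{gq},\ P_{gg}$ & $1.224,\ -3.699$ & $0.641,\ -6.744$\\ \hline
$\xi=0$ & 0.3546, 0.1557 & 0.1071, 0.0271\\
$\xi=0.36$ & 0.206, 0.104 & 0.0386, 0.0072\\
$\xi=0.40$ & 0.194, 0.0986 & 0.0344, 0.0063\\ \hline
\end{tabular}
\end{center}
\caption{The evolution matrix (upper rows) and the moments $\av{x^n}_q,\ \av{x^n}_g$ (lower rows).}
\label{tab:moments}
\end{table}

\subsection{Dispersive sum rule}\label{sec:sumrule}

Switch off the exchange of Standard Model bosons between the lepton and the parton. Let $A_i(\hat s)$ be the remaining forward amplitude for $\nu i\to\nu i$, averaged over neutrino flavor and over the spin and color of $i$. By a {\em heavy-mediator theory} we mean one with two properties:
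\begin{itemize}
\item[$\bullet$] The production process does not rely on the exchange that was switched off, or on that of other light particles.
\item[$\bullet$] $A_i$ is analytic off the real axis, obeys crossing and unitarity, and satisfies $A_i/\hat s^2\to0$ at large $|\hat s|$.
\end{itemize}
The second property is the standard hypothesis of Ref.~\cite{Adams}. The class includes gaugino exchange, leptoquarks and strongly coupled sectors. It does not include up-scattering through a $W$, a $Z$ or a new light boson.

Choose $s_0$ well below the squared masses of the heavy states, and define
\begin{equation}
c_i=\frac1{2\pi\rmi}\oint_{|\hat s|=s_0}\rmd\hat s\,\frac{A_i(\hat s)}{\hat s^3}.
\end{equation}
This is the coefficient of $\hat s^2$ in the low-energy amplitude, that is, of a dimension-eight operator. Now expand the contour. The arc at infinity vanishes. On the right-hand cut the optical theorem gives ${\rm Im}\,A_i=\hat s\,\hat\sigma^{\rm tot}_{\nu i}$, and by crossing the left-hand cut gives the same integral for $\bar\nu$. Hence
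\begin{equation}
c_i=\frac1\pi\int_{s_0}^\infty\frac{\rmd\hat s}{\hat s^2}
\left(\hat\sigma^{\rm tot}_{\nu i}+\hat\sigma^{\rm tot}_{\bar\nu i}\right)
\ \geq\ \frac2\pi\int_{M^2}^\infty\frac{\rmd\hat s}{\hat s^2}\,\hat\sigma_i(\hat s).
\label{eq:sumrule}
\end{equation}
The inequality discards the final states without CHAMPs. It matters that the two cuts add. For the dimension-six coefficient they subtract, and no bound follows.

By SU(2)$_L$ symmetry and crossing, the $c_i$ also contribute to $q\bar q,gg\to\ell^+\ell^-$. There they generate a $J=2$ partial wave, which tree-level Standard Model and dimension-six amplitudes cannot cancel (see Refs.~\cite{Gu,Li}). If they are the same for all partons and leptons, the interaction is that of virtual graviton exchange~\cite{GRW}, with forward amplitude $4\pi\hat s^2/\Lambda_T^4$. The CMS dilepton limit, $\Lambda_T>7.5$~TeV~\cite{CMSll}, then reads $c_i\leq c_0$, where
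\begin{equation}
c_0=4\times10^{-3}\ {\rm TeV}^{-4}.
\end{equation}
We use $c_0$ as a reference value. The experimental limit is weaker for couplings confined to gluons, heavy quarks or the tau flavor, and our results rescale linearly in those cases.

\subsection{A resonant source of CHAMPs}\label{sec:model}

\Eref{eq:sumrule} fixes a total strength that a theory may distribute over $\hat s$. A falling neutrino spectrum favors placing all of it at threshold, in a resonance. A neutrino--quark resonance also generates tightly constrained dimension-six operators at tree level, whereas a neutrino--gluon resonance does not. We therefore choose the gluon.

Let the CHAMP be a scalar $S$ of mass $m$, with the gauge charges $(1,1)_{-1}$ of a right-handed stau. For each lepton doublet $L$, add Dirac fermions $O\sim(8,2)_{-1/2}$ of mass $M$ and $\Psi\sim(8,2)_{1/2}$ of mass $m_\Psi$, with flavor-diagonal couplings
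\begin{equation}
{\cal L}_{\rm int}=\frac{g_s}{2\Lambda}\,G^a_{\mu\nu}\,\bar O^a\sigma^{\mu\nu}L
+y\,\bar O^a\Psi^aS+{\rm h.c.}
\end{equation}
The first term is the usual leptogluon coupling~\cite{Baur,BXZ}. The fields $S$ and $\Psi$ are odd under a parity, and we take $S$ to be stable on terrestrial scales. Unlike a superpartner, $O$ is even, so it can be produced singly:
\begin{equation}
\nu g\to O^0\to S^-\Psi^+,\qquad\Psi^+\to S^+\nu g .
\end{equation}
The second decay proceeds through a virtual $O$, and parity guarantees that it yields the second CHAMP. The partial widths of $O$ are
\begin{equation}
\Gamma_{\nu g}=\frac{\alpha_sM^3}{4\Lambda^2},\qquad
\Gamma_{S\Psi}=\frac{y^2p}{8\pi M^2}\left[(M+m_\Psi)^2-m^2\right],
\end{equation}
where $p$ is the decay momentum. Write $B$ for the branching ratio into $S\Psi$.

We use the narrow-width approximation. The initial state and the resonance both have 16 spin and color states, so
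\begin{equation}
\hat\sigma_g=16\pi^2B\,\frac{\Gamma_{\nu g}}M\,\delta(\hat s-M^2),\qquad
c_g=\frac{32\pi\Gamma_{\nu g}}{M^5}=\frac{8\pi\alpha_s}{\Lambda^2M^2}.
\label{eq:res}
\end{equation}
As a check, the tree-level amplitude is
\begin{equation}
A_g=\frac{4\pi\alpha_s}{\Lambda^2}\,\hat s^2
\left(\frac1{M^2-\hat s}+\frac1{M^2+\hat s}\right),
\end{equation}
which has the required behavior at large $\hat s$ and the same $c_g$.

Our benchmark has
\begin{equation}
\fl M=6\ {\rm TeV},\quad m_\Psi=3.8\ {\rm TeV},\quad m=1.5\ {\rm TeV},\quad
\Lambda=3.6\ {\rm TeV},\quad y=1.5 .
\label{eq:bench}
\end{equation}
With $\alpha_s=0.075$ both widths are close to 0.31~TeV, so $B=1/2$ and $c_g=c_0$.

This benchmark gives a smaller dilepton signal than graviton exchange at the CMS limit. Only gluons and left-handed leptons take part, and the propagator reduces the contact amplitude by $M^2/(M^2-\hat t)<1$. We have not recast the direct searches, but the masses were chosen well beyond their reach. The LHC sensitivity to leptogluons falls away near 4~TeV~\cite{BXZ,Almeida}, a $\Psi$ pair needs 7.6~TeV of parton energy, and $m$ is more than twice the limit on directly produced long-lived staus~\cite{HSCP}. The model is an effective theory, and we do not supply an ultraviolet completion.

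\section{Flux of long-lived charged particles}\label{sec:rates}

Let $F$ be the flux of pairs from neutrino--nucleon collisions that reach the detector from below the horizon. We will compare it with a product of three factors:
\begin{enumerate}
\item the luminosity of Earth at threshold, $L_M=2\pi E_M\Phi(E_M)/\sigma_{\rm SM}(E_M)$;
\item the moments $\av{x^n}_i$ of \Tref{tab:moments};
\item the cross sections $\pi M^2c_i/2$ set by the sum rule.
\end{enumerate}
Explicitly,
\begin{equation}
F_*=\frac\pi2\,L_MM^2\sum_ic_i\av{x^n}_i .
\label{eq:Fstar}
\end{equation}
In \Sref{sec:upper} we show that every heavy-mediator theory obeys
\begin{equation}
F\leq\frac{F_*}{1-Z}
\label{eq:main}
\end{equation}
for $n\geq1$, where $Z$ describes regeneration. In \Sref{sec:lower} we show that a narrow resonance with the masses (\ref{eq:bench}), in an $E^{-2}$ flux, obeys
\begin{equation}
F\geq\frac12\,BF_* .
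\label{eq:lower}
\end{equation}
Numerical values follow in \Sref{sec:results}.

\subsection{Formulation and upper limit}\label{sec:upper}

Fix a direction through Earth. We regard a neutrino that leaves an interaction, directly or through a tau decay, as a new particle, so that each neutrino interacts at most once. Let $K_{ab}(E,E')$ be the spectrum of neutrinos of species $a$ that result from one interaction of species $b$ at energy $E'$. Let $Z<1$ be a number such that
\begin{equation}
\sum_b\int_E^\infty\rmd E'\,K_{ab}(E,E')\,\Phi(E')\leq Z\,\Phi(E)
\label{eq:Z}
\end{equation}
for every $a$ and all $E\geq E_M$.

For $\gamma=2$ and a scaling kernel, $Z$ is the mean fraction of the energy returned to a given species, and it is smaller for steeper spectra. The largest case is $\nu_\tau$. The outgoing lepton keeps about 0.8 of the energy, about 30\% of interactions are neutral-current, and a tau passes about 0.35 of its energy to $\nu_\tau$. This gives $0.8\,(0.3+0.7\times0.35)\simeq0.44$. We adopt $Z=1/2$ as a numerical input.

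Let $C^{(k)}_a(E)$ be the rate of interactions of $k$th-generation neutrinos along the whole chord, per unit energy, area and solid angle. For the incident neutrinos $C^{(0)}_a\leq\Phi/6$. Not every regenerated neutrino interacts, so $C^{(k+1)}\leq KC^{(k)}$. Since $K$ is non-negative, induction with \Eref{eq:Z} gives $C^{(k)}_a\leq Z^k\Phi/6$, and
\begin{equation}
\sum_kC^{(k)}_a(E)\leq\frac{\Phi(E)}{6(1-Z)} .
\end{equation}

An interaction of species $a$ produces CHAMPs with probability $\sigma_a/\sigma_{\rm tot}\leq\sigma_a/\sigma_{\rm SM}$. They arrive with probability at most one. Summing over species and over the hemisphere, we find
\begin{equation}
F\leq\frac{2\pi}{1-Z}\int_{E_M}^\infty\rmd E\,\Phi(E)\,\frac{\sigma(E)}{\sigma_{\rm SM}(E)} .
\label{eq:thick}
\end{equation}
Apart from the factor $1/(1-Z)$, this is the thick target integral of Ref.~\cite{Ando} with unit geometric efficiency. Here it is an inequality, valid for any density profile, decay chain and law of energy loss.

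Next we insert \Eref{eq:parton} and use
\begin{equation}
2\pi\,\frac{\Phi\,\rmd E}{\sigma_{\rm SM}}=L_M\left(\frac{E_M}E\right)^n\frac{\rmd E}E .
\label{eq:measure}
\end{equation}
At fixed $x$ we trade $E$ for $\hat s$, with $E_M/E=xM^2/\hat s$. The two integrals separate:
\begin{equation}
\fl F\leq\frac{L_M}{1-Z}\sum_i\av{x^n}_i\,\bar\sigma_i,\qquad
\bar\sigma_i\equiv\int_{M^2}^\infty\frac{\rmd\hat s}{\hat s}
\left(\frac{M^2}{\hat s}\right)^n\hat\sigma_i(\hat s).
\label{eq:factor}
\end{equation}
Finally, $(M^2/\hat s)^n\leq M^2/\hat s$ for $n\geq1$, so \Eref{eq:sumrule} gives
\begin{equation}
\bar\sigma_i\leq M^2\int_{M^2}^\infty\frac{\rmd\hat s}{\hat s^2}\,\hat\sigma_i
\leq\frac\pi2M^2c_i .
\label{eq:last}
\end{equation}
This proves \Eref{eq:main}. The argument uses no property of the CHAMP, so it limits any other exotic final state in the same way.

\subsection{Lower bound with a finite target}\label{sec:lower}

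For the resonance, \Eref{eq:res} gives $\bar\sigma_g=B\pi M^2c_g/2$, so \Eref{eq:last} is saturated up to the factor $B$. It remains to show that enough of the pairs are produced within range of the detector.

For a lower bound we may keep first interactions only. As in Ref.~\cite{Ando}, we take the CHAMPs to be collinear with the neutrino, treat their energy loss as continuous, and attenuate the neutrinos with $\sigma_{\rm SM}$. The resonance changes the total cross section by the fraction $0.026\,x^{1+\delta}g(x)$, which is at the per cent level for the relevant $x$.

A neutrino of energy $E$ resonates on gluons with $x=E_M/E$. \Eref{eq:measure} then gives
\begin{equation}
F\geq BF_*\,\overline{\epsilon},\qquad
\overline{\epsilon}=\frac1{\av{x^n}_g}\int_0^1\rmd x\,x^ng(x)\,\epsilon(x),
\label{eq:avg}
\end{equation}
where $\epsilon$ is the probability, averaged over the hemisphere, that the neutrino interacts close enough for both CHAMPs to arrive. We bound $\epsilon$ in three steps.

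The first step is the range. Let the CHAMPs carry light-cone fractions $z_1$ and $z_2$ of the resonance momentum. At these boosts they are also fractions of $E$. In any decay chain $z_1+z_2\leq1$ and $m^2/z_1+m^2/z_2\leq M^2$. Each fraction therefore obeys $z(1-z)\geq m^2/M^2=1/16$, so that $z\geq0.067$.

The energy loss per unit column depth is $\alpha+\beta E_S$, with $\alpha=2\times10^{-3}$ GeV cm$^2$ g$^{-1}$ and $\beta=4.2\times10^{-6}(m_\mu/m)$ cm$^2$ g$^{-1}$~\cite{RSS,Ando}. Here $\alpha/\beta=6.76\times10^6$~GeV, compared with which the \v Cerenkov threshold is negligible. With $E_M=1.92\times10^7$~GeV, both particles have a range of at least
\begin{equation}
\fl R=\frac1\beta\ln\left(1+\frac{0.067\,\beta E}\alpha\right)
=3.38\times10^9\,\ln\left(1+\frac{0.19}x\right)\ {\rm g\,cm^{-2}}.
\end{equation}

The second step is the geometry. Place the detector at the surface. Let $w$ be the cosine of the nadir angle, $X(w)$ the column depth of the chord, and $\lambda=m_N/\sigma_{\rm SM}=4.85\times10^8x^\delta$ g cm$^{-2}$. Requiring the first interaction to lie within $R$ of the detector gives
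\begin{equation}
\epsilon\geq\int_0^1\rmd w\left[\rme^{-\max(X-R,\,0)/\lambda}-\rme^{-X/\lambda}\right].
\label{eq:eps}
\end{equation}

We need only two facts about the Earth model~\cite{PREM}. Chords with $w\leq0.83$ miss the core and meet densities of at most 5.57 g cm$^{-3}$. For them $X\leq X_+w$, with $X_+=7.1\times10^9$ g cm$^{-2}$. The first term of \Eref{eq:eps} thus equals one for $w\leq\min(0.83,R/X_+)$, and it is positive elsewhere.

The density is also at least 2.6 g cm$^{-3}$ below the outer 3~km, and no chord spends more than 391~km in that layer. Hence $X\geq X_-(w-0.031)$, with $X_-=3.3\times10^9$ g cm$^{-2}$. The second term therefore integrates to at most $0.031+\lambda/X_-$. Altogether,
\begin{equation}
\epsilon\geq\min\left[0.83,\ 0.476\ln\left(1+\frac{0.19}x\right)\right]-0.031-0.147\,x^\delta .
\end{equation}

The third step is the average over $x$. The logarithmic term is convex, so it lies above its tangent at $x=0.095$, which is $0.840-3.34x$. Both entries of the minimum therefore exceed $0.83-3.35x$. With the weight of \Eref{eq:avg}, the mean of $x$ is
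\begin{equation}
\bar x=\av{x^{2.363}}_g/\av{x^{1.363}}_g=0.064 .
\end{equation}
By concavity, the mean of $x^\delta$ is at most $\bar x^\delta=0.369$. We obtain
\begin{equation}
\overline{\epsilon}\geq0.83-0.214-0.031-0.054=0.53,
\end{equation}
which proves \Eref{eq:lower}.

Increasing $\Lambda$ at fixed masses and $y$ sends $B\to1$. With $Z=1/2$, the flux then lies between $F_*/2$ and $2F_*$. The constant in \Eref{eq:main} therefore cannot be reduced by more than a factor of four.

\subsection{Results}\label{sec:results}

For $M=6$~TeV we have $\sigma_{\rm SM}(E_M)=3450$~pb and $\pi M^2c_0/2=88$~pb. In units of pb$^{-1}$ km$^{-2}$ yr$^{-1}$, the luminosity $L_M$ is $0.30\,\phi$ for astrophysical neutrinos and $9.4\times10^{-3}$ for atmospheric ones. Writing $c$ for the largest $c_i$, \Eref{eq:main} becomes
\begin{eqnarray}
F_{\rm astro}\leq16\,\phi\,\frac c{c_0}\left(\frac{6\ {\rm TeV}}M\right)^{0.73}
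{\rm km^{-2}\,yr^{-1}},\\
F_{\rm atm}\leq0.07\,\frac c{c_0}\left(\frac{6\ {\rm TeV}}M\right)^{2.73}
{\rm km^{-2}\,yr^{-1}},
\end{eqnarray}
apart from the slow running of the moments. The astrophysical limit depends only weakly on $M$. This is why an observable flux survives when the new particles are too heavy to be made at the LHC.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lcc}\hline
Model & Astrophysical, $F/\phi$ & Atmospheric\\ \hline
Any heavy mediators, $M\geq6$~TeV, $c_i\leq c_0$ & $\leq16$ & $\leq0.07$\\
The same, coupled to gluons only & $\leq5.2$ & $\leq0.011$\\
Resonance, \Eref{eq:bench} & 0.65--2.6 & $\leq0.0052$\\
Sleptons $\geq0.5$~TeV, squarks $\geq2$~TeV & $\leq0.07$ & $\leq0.0011$\\ \hline
Model I of Ref.~\cite{Ando} (now excluded) & 0.44 & up to 0.41\\ \hline
\end{tabular}
\end{center}
\caption{Pair fluxes in km$^{-2}$ yr$^{-1}$. The fourth row is derived in \Sref{sec:susy}. The last row is taken from Ref.~\cite{Ando}, with the prompt flux assumed there.}
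\label{tab:results}
\end{table}

\Tref{tab:results} collects the fluxes. At the value $\phi=5$ used in Ref.~\cite{Ando}, the resonance gives at least 3.2 km$^{-2}$ yr$^{-1}$, against 2.2 for the best benchmark there. At $\phi=0.17$ it gives
\begin{equation}
0.11\leq\frac F{\rm km^{-2}\,yr^{-1}}\leq0.44 .
\end{equation}
This amounts to 1.7--6.6 pairs in 15 km$^2$ yr, roughly the exposure that IceCube has accumulated. Atmospheric neutrinos supply less than 5\% of them.

The inequalities follow from the stated assumptions, but their numerical values carry the errors of the inputs. We expect errors of tens of per cent from the leading-order benchmark parton distributions, the power law (\ref{eq:sm}) and the resonance width, $\Gamma/M\simeq0.1$. The neutrino flux is more uncertain. Suppose that the IceCube spectrum with $\gamma=2.58$ continues with no harder component. H\"older's inequality applied to \Tref{tab:moments} then gives $\av{x^{1.943}}_g\leq0.020$, and $F_*$ is at least three times smaller than for $\phi=0.17$.

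Like those of Ref.~\cite{Ando}, our fluxes count pairs before event selection. As a rough estimate, CHAMPs with transverse momenta near 1~TeV and energies near $10^8$~GeV separate by about 100~m over 5000~km. This is comparable to the 50--100~m needed to reject muon pairs~\cite{ABC2,ICdouble}. Only part of the signal will be resolved into two tracks, and we have not computed that fraction.

\section{Role of the supersymmetric spectrum}\label{sec:susy}

We now bound the process studied in Refs.~\cite{ABC,AKR,Ando}, in which a neutrino and a quark produce a slepton and a squark by chargino or neutralino exchange. We work at tree level and neglect Yukawa couplings. Call the scalar masses $m_l$ and $m_q$, so that $M=m_l+m_q$, and define $\eta\geq0$ by
\begin{equation}
\hat s=m_l^2+m_q^2+2m_lm_q\cosh\eta .
\end{equation}
Then $Q^2=-\hat t$ runs between $Q_\pm^2=m_lm_q\rme^{\pm\eta}$.

Each helicity channel either needs a mass insertion on the exchanged line or does not. Including the average over the quark spin, the two cross sections are~\cite{Carena,AKR}
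\begin{eqnarray}
\frac{\rmd\hat\sigma_1}{\rmd Q^2}=\frac{\pi\alpha_2^2}{2\hat s}
\left|\sum_j\frac{D_jm_j}{Q^2+m_j^2}\right|^2,\nonumber\\
\frac{\rmd\hat\sigma_2}{\rmd Q^2}=\frac{\pi\alpha_2^2}{2\hat s^2}
(Q^2-Q_-^2)(Q_+^2-Q^2)\left|\sum_j\frac{D_j}{Q^2+m_j^2}\right|^2 .
\end{eqnarray}
Here $m_j$ are the exchanged masses, $g_2^2D_j$ is the product of the two vertex couplings, and $\alpha_2=g_2^2/4\pi\simeq0.034$.

Put $D=\sum_j|D_j|$. The masses $m_j$ drop out once we use $m_j/(Q^2+m_j^2)\leq1/(2Q)$ in the first line and $1/(Q^2+m_j^2)\leq1/Q^2$ in the second. Integrating over $Q^2$ gives
\begin{equation}
\fl\hat\sigma_1\leq\pi\alpha_2^2D^2\frac\eta{4\hat s},\qquad
\hat\sigma_2\leq\pi\alpha_2^2D^2\frac h{\hat s^2},\qquad
h=2m_lm_q(\eta\cosh\eta-\sinh\eta).
\end{equation}
Both $\eta$ and $h$ vanish at threshold, and $\rmd h/\rmd\hat s=\eta$. Integrating by parts once for $\hat\sigma_1$ and twice for $\hat\sigma_2$, we find for either channel
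\begin{equation}
\fl\int_{M^2}^\infty\frac{\rmd\hat s\,\hat\sigma}{\hat s^{n+1}}
\leq\frac{\pi\alpha_2^2D^2\,I}{(n+1)\min(4,n+2)},\qquad
I=\int_0^\infty\frac{\rmd\eta}{\hat s(\eta)^{n+1}} .
\end{equation}
The integral $I$ decreases with both masses. A bound for given $m_l$ and $m_q$ therefore covers every heavier spectrum, degenerate or not. From $\hat s\geq M^2+m_lm_q\eta^2$,
\begin{equation}
M^{2n}I\leq\frac{\sqrt\pi\,\Gamma(n+\frac12)}{2\,\Gamma(n+1)}\,\frac1{M\sqrt{m_lm_q}} .
\end{equation}

It remains to sum $D^2$ over channels. The gaugino mixing matrices are unitary, so the Cauchy--Schwarz inequality bounds $D$ by the gauge charges. For charginos $D\leq1$, and for a given quark or anti-quark only one of $\nu$ and $\bar\nu$ takes part. For neutralinos
\begin{equation}
D^2\leq4\,(T_3^2+rY^2)_\nu\,(T_3^2+rY^2)_q,\qquad r=\tan^2\theta_W\simeq0.30 .
\end{equation}
Adding the charged current, the left-handed neutral current and the larger right-handed one, the species-averaged sum is at most
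\begin{equation}
\kappa=\frac12+(1+r)\left(\frac14+\frac r{36}+\frac{4r}9\right)\simeq1.01 .
\end{equation}
For every quark and anti-quark we conclude that
\begin{equation}
\bar\sigma_i\leq\frac{\pi^{3/2}\kappa\,\alpha_2^2\,\Gamma(n+\frac12)}
{2\,\Gamma(n+2)\min(4,n+2)}\,\frac1{(m_l+m_q)\sqrt{m_lm_q}} .
\label{eq:susy}
\end{equation}

Take $m_l=0.5$~TeV and $m_q=2$~TeV. \Eref{eq:susy} gives 0.050~pb for $n=1.363$ and 0.023~pb for $n=2.363$. The corresponding luminosities are $3.26\,\phi$ and 0.59 pb$^{-1}$ km$^{-2}$ yr$^{-1}$. \Eref{eq:factor} then yields
\begin{equation}
F_{\rm astro}\leq0.07\,\phi,\qquad F_{\rm atm}\leq1.1\times10^{-3}
\end{equation}
in km$^{-2}$ yr$^{-1}$. For other masses these limits scale as $(m_l+m_q)^{-2n-1}(m_lm_q)^{-1/2}$.

At this threshold the sum rule with $c_i=c_0$ would allow $\bar\sigma_i=15$~pb. Gaugino exchange falls short of that by a factor of at least 300, because its couplings are weak and its strength is spread over a continuum.

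\section{Conclusions}\label{sec:concl}

We have bounded the flux of long-lived charged particles that neutrinos can produce in Earth, for all theories with heavy mediators. The limit, \Eref{eq:main}, is the product of a luminosity, a parton moment and a dimension-eight coefficient. It is optimal within a factor of four. Any improvement in the dilepton limits lowers it in proportion. Conversely, an observed flux would imply a minimum lepton--parton contact interaction for colliders to find.

The supersymmetric process on which earlier predictions rested lies far below this limit. With sleptons above 0.5~TeV and squarks above 2~TeV, it gives at most about one pair in 15 km$^2$ yr, even with the neutrino flux at our envelope. The atmospheric contribution is then more than 300 times smaller than the largest value found in Ref.~\cite{Ando}.

The signature itself remains viable. A 6~TeV neutrino--gluon resonance that respects the dilepton limit would already have sent a few pairs through IceCube, if the ultra-high-energy neutrino flux is near its present best fit. Almost all would come from astrophysical neutrinos, so the expectation of a large atmospheric share does not extend to this case. A detector study of closely spaced upgoing tracks is needed to find how many of these pairs can be identified.

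\section*{References}

\begin{thebibliography}{99}

\bibitem{Feng} J.~L.~Feng, A.~Rajaraman and F.~Takayama, Phys.\ Rev.\ Lett.\ {\bf 91}, 011302 (2003).

\bibitem{ABC} I.~Albuquerque, G.~Burdman and Z.~Chacko, Phys.\ Rev.\ Lett.\ {\bf 92}, 221802 (2004).

\bibitem{ABC2} I.~Albuquerque, G.~Burdman and Z.~Chacko, Phys.\ Rev.\ D {\bf 75}, 035006 (2007).

\bibitem{AKR} M.~Ahlers, J.~Kersten and A.~Ringwald, JCAP {\bf 0607}, 005 (2006).

\bibitem{RSS} M.~H.~Reno, I.~Sarcevic and S.~Su, Astropart.\ Phys.\ {\bf 24}, 107 (2005).

\bibitem{ICdouble} IceCube Collaboration, PoS {\bf ICRC2015}, 1104 (2016), in arXiv:1510.05226.

\bibitem{Ando} S.~Ando, J.~F.~Beacom, S.~Profumo and D.~Rainwater, JCAP {\bf 0804}, 029 (2008), arXiv:0711.2908.

\bibitem{Canadas} B.~Ca\~nadas, D.~G.~Cerde\~no, C.~Mu\~noz and S.~Panda, arXiv:0812.1067.

\bibitem{HSCP} ATLAS Collaboration, Phys.\ Rev.\ D {\bf 99}, 092007 (2019);
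CMS Collaboration, JHEP {\bf 04}, 109 (2025), arXiv:2410.09164.

\bibitem{MB} S.~Meighen-Berger {\it et al.}, arXiv:2005.07523.

\bibitem{BRS} A.~Bhattacharya, M.~H.~Reno and I.~Sarcevic, arXiv:2507.10745.

\bibitem{GW} H.~Goldberg and T.~J.~Weiler, Phys.\ Rev.\ D {\bf 59}, 113005 (1999).

\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, JHEP {\bf 0610}, 014 (2006).

\bibitem{Gu} J.~Gu, L.-T.~Wang and C.~Zhang, arXiv:2011.03055.

\bibitem{Li} X.~Li, K.~Mimasu, K.~Yamashita, C.~Yang, C.~Zhang and S.-Y.~Zhou, arXiv:2204.13121.

\bibitem{NP} V.~A.~Naumov and L.~Perrone, Astropart.\ Phys.\ {\bf 10}, 239 (1999).

\bibitem{Baur} U.~Baur and K.~H.~Streng, Phys.\ Lett.\ B {\bf 162}, 387 (1985).

\bibitem{BXZ} Y.~Bai, K.~Xie and B.~Zhou, arXiv:2510.13948.

\bibitem{ESTES} IceCube Collaboration, Phys.\ Rev.\ D {\bf 110}, 022001 (2024).

\bibitem{EHE} IceCube Collaboration, arXiv:2502.01963.

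\bibitem{joint} IceCube Collaboration, arXiv:2507.07497, updating the fit of KM3NeT Collaboration, arXiv:2502.08173.

\bibitem{prompt} IceCube Collaboration, arXiv:2512.17760.

\bibitem{GQRS} R.~Gandhi, C.~Quigg, M.~H.~Reno and I.~Sarcevic, Phys.\ Rev.\ D {\bf 58}, 093009 (1998).

\bibitem{LH} W.~Giele {\it et al.}, hep-ph/0204316.

\bibitem{GRW} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, Nucl.\ Phys.\ B {\bf 544}, 3 (1999).

\bibitem{CMSll} CMS Collaboration, JHEP {\bf 07}, 208 (2021), arXiv:2103.02708.

\bibitem{Almeida} E.~da~Silva Almeida, A.~Alves, O.~J.~P.~\'Eboli and F.~S.~Queiroz, arXiv:2212.06178.

\bibitem{PREM} A.~M.~Dziewonski and D.~L.~Anderson, Phys.\ Earth Planet.\ Inter.\ {\bf 25}, 297 (1981).

\bibitem{Carena} M.~Carena, D.~Choudhury, S.~Lola and C.~Quigg, Phys.\ Rev.\ D {\bf 58}, 095003 (1998).

\end{thebibliography}
\end{document}
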